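\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cI{\mathcal I}
\def\cA{\mathcal A}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Expansions at Conical Singularities]
{Summation and Divergence of Expansions at Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Hung, and Wu proved that singular solutions of the Yamabe equation are sums of convergent series whose free data are the harmonic functions. We study the same question for general analytic elliptic systems at conical singularities, where small divisors cannot be avoided. We prove that every solution approaching its cone at a power rate is the limit of explicit tapered partial sums of its asymptotic expansion, with error $(Cr)^k$ at order $k$. A root test for these sums decides which free data occur. The link is arbitrary and no arithmetic condition is imposed, so the results apply to minimal submanifolds and harmonic maps. Ordinary partial sums do not suffice. On the Simons cone in $\R^{11}$, a generic convergent Jacobi field generates a divergent series and is the free data of no minimal submanifold. For the Lane--Emden equation in $\R^3$ and $\R^4$, there are solutions with divergent expansions for exponents arbitrarily close to the Yamabe exponent.
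\end{abstract}

\maketitle

\section{Introduction}

Caffarelli, Gidas, and Spruck \cite{CGS} showed that a positive solution of the Yamabe equation
\begin{equation}\label{eq-Yamabe}
\Delta u+\tfrac14n(n-2)u^{\frac{n+2}{n-2}}=0\quad\text{in }B_1\setminus\{0\}
\end{equation}
with a nonremovable singularity is asymptotic to a radial solution $|x|^{\frac{2-n}2}\xi(-\ln|x|)$, with $\xi$ periodic. The next term was found by Korevaar, Mazzeo, Pacard, and Schoen \cite{KMPS}, and the expansion to every order by Han, X. Li, and Y. Li \cite{HLL}. Han, Hung, and Wu \cite{HHW} recently proved that this expansion converges.

\smallskip
\noindent{\bf Theorem A.} {\it For such a solution, $|x|^{\frac{n-2}2}u-\xi(-\ln|x|)$ is the sum of its asymptotic expansion near $0$. The free coefficients of the expansion are the homogeneous parts of a harmonic function vanishing at $0$, and every such harmonic function occurs.}
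\smallskip

The proof in \cite{HHW} excludes small divisors. It uses the round link, a subadditivity property of the decay orders, and the conformal invariance of \eqref{eq-Yamabe}. Han and Hung \cite{HH} described the solutions of the minimal surface and Monge--Amp\`ere equations near infinity, where the model is flat. Convergent expansions for a linear problem on conical domains were obtained in \cite{CDDM}.

It is natural to ask for a version of Theorem A at the singularities of minimal submanifolds and harmonic maps. The leading behavior there is known from the work of Allard and Almgren \cite{AA}, Simon \cite{S}, and Adams and Simon \cite{AS}.

\smallskip
\noindent{\bf Theorem B.} {\it Suppose a minimal submanifold of Euclidean space has a tangent cone of multiplicity one with a smooth link. Then it is a graph over this cone near the vertex. If the Jacobi fields of the link are integrable, the graph converges to the cone at a power rate.}
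\smallskip

Carducci and Tortone \cite{CT} found the sharp condition for the power rate. Caffarelli, Hardt, and Simon \cite{CHS} constructed minimal hypersurfaces of this kind from boundary data. We know of no earlier result on recovering such a solution from its expansion over a general cone. The decay orders now come from the spectrum of an arbitrary link. Their sums can be arbitrarily close to other decay orders, and logarithms of unbounded degree appear.

We work with $t=-\ln r$. Let $\Sigma$ be a closed Riemannian manifold and $V$ be a real vector bundle over $\Sigma$ with a metric and a connection $\nabla$. Let $L$ be a self-adjoint elliptic operator of second order on $V$ with a positive principal symbol, and let $m\in\R$. Consider
\begin{equation}\label{eq-main}
\cL u:=u_{tt}-mu_t-Lu=F(\theta,e^{-t},Du)\quad\text{on }[t_0,\infty)\times\Sigma,
\end{equation}
where $Du$ denotes $u$ and its derivatives in $(t,\theta)$ of orders one and two. We call $\rho$ a {\it root} if $\rho^2+m\rho$ is an eigenvalue of $L$. We assume:
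\begin{itemize}
\item[(H1)] $F(\theta,s,z)$ is smooth, holomorphic in $(s,z)$ for $|s|+|z|$ small, and real for real $(s,z)$, with $F(\theta,0,0)=0$ and $\partial_zF(\theta,0,0)=0$;
\item[(H2)] every root with a positive real part is real.
\end{itemize}
Nonreal roots have real part $-m/2$, so (H2) is automatic for $m\ge0$.

A {\it decaying solution} is a real $C^3$ solution on some $[t_0,\infty)\times\Sigma$ that decays exponentially together with its derivatives up to order three. By the interior Schauder estimates, all its derivatives then decay exponentially. We identify solutions that agree for large $t$.

Let $\cI\subset(0,\infty)$ be the additive semigroup generated by $1$ and the positive roots. As recalled in Section \ref{sec-exp}, a decaying solution has an asymptotic expansion
\begin{equation}\label{eq-formal}
\sum_{\mu\in\cI}P_\mu(t,\theta)e^{-\mu t},
\end{equation}
where each $P_\mu$ is a polynomial in $t$. The expansion is determined recursively by its {\it free data} $X=\{X_\rho\}$. Here $\rho$ runs over the positive roots and $\cL(X_\rho e^{-\rho t})=0$. Every such sequence $X$ determines a formal solution \eqref{eq-formal}.

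We sum \eqref{eq-formal} as follows. Put
\begin{equation}\label{eq-constants}
\gamma=\tfrac12\min\cI,\qquad K=4/\gamma,
\end{equation}
and fix an integer $M\ge4K+1$. For $k\ge1$, let $U_1,\dots,U_{Mk+2}$ be independent and uniformly distributed on $[0,k/(Mk+2)]$, and set
\[
\chi_k(x)=\operatorname{Prob}(k+U_1+\cdots+U_{Mk+2}>x).
\]
This spline equals $1$ for $x\le k$ and $0$ for $x\ge2k$. The {\it tapered sums} of \eqref{eq-formal} are
\begin{equation}\label{eq-tapered}
S_k(t)=\sum_{\mu<2k}e^{-\mu t}\sum_{j=0}^{Mk}\frac{\chi_k^{(j)}(\mu)}{j!}(-\partial_t)^jP_\mu(t).
\end{equation}
Thus $S_k$ is a finite sum, it contains the terms with $\mu\le k$ unchanged, and it depends polynomially on finitely many $X_\rho$. If no logarithms occur, then $S_k=\sum\chi_k(\mu)P_\mu e^{-\mu t}$.

Our first result says that these sums behave like the Taylor polynomials of an analytic function.

\begin{theorem}\label{thm-sum}
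Assume {\rm(H1)} and {\rm(H2)}, and let $u$ be a decaying solution of \eqref{eq-main}. For every $\ell\ge0$, there are constants $C$ and $T$ such that, for all $k\ge1$ and $t\ge T$,
\[
\|u(t)-S_k(t)\|_{C^\ell(\Sigma)}\le(Ce^{-t})^k.
\]
\end{theorem}

The second result identifies the free data that occur. Note that $S_k(t)$ is defined for complex $t$.

\begin{theorem}\label{thm-range}
Assume {\rm(H1)} and {\rm(H2)}. A real sequence $X$ is the free data of a decaying solution if and only if there is a constant $C$ such that, for all $k\ge1$ and $\tau\in\R$,
\begin{equation}\label{eq-root}
\|S_{k+1}(i\tau)-S_k(i\tau)\|_{C^3(\Sigma)}\le C^k(1+|\tau|)^{Mk}.
\end{equation}
The solution is then unique.
\end{theorem}

\begin{cor}\label{cor-geom}
Theorems \ref{thm-sum} and \ref{thm-range} apply to the following:
\begin{itemize}
\item[(i)] minimal submanifolds of any codimension in an analytic Riemannian manifold that converge at a power rate to a tangent cone of multiplicity one with a smooth link;
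\item[(ii)] ends of minimal submanifolds of Euclidean space that converge at a power rate to a stable cone of multiplicity one with a smooth link;
\item[(iii)] harmonic maps between analytic manifolds that converge at a power rate to a tangent map smooth away from the origin;
\item[(iv)] solutions of the Yamabe equation on a cylinder over any closed manifold that converge exponentially to a positive solution independent of $t$.
\end{itemize}
\end{cor}

In particular, every singularity with an integrable cone in Theorem B is the sum of its expansion in the sense of Theorem \ref{thm-sum}.

We next show that neither half of Theorem A extends in its original form. Regard the Simons cone $\{(x',x'')\in\R^4\times\R^4:|x'|=|x''|\}$ as a cone in $\R^{11}$. For $\Lambda>0$, let $\mathcal J_\Lambda$ be the Banach space of real free data with $\sup_\rho\Lambda^\rho\|X_\rho\|_{L^2}<\infty$. These are Jacobi fields converging for $r<\Lambda$, and they take the place of the harmonic functions in Theorem A.

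\begin{theorem}\label{thm-Simons}
For all $X$ outside a meager subset of $\mathcal J_\Lambda$, no minimal submanifold of $\R^{11}$ converging at a power rate to the Simons cone has free data $X$. Moreover, the terms of the formal solution with free data $X$ are unbounded in $L^2$ on every annulus.
\end{theorem}

All roots here are rational or quadratic irrational. The divergence comes from high powers of logarithms, and not from Liouville numbers.

\begin{theorem}\label{thm-LE}
Let $n=3$ and $p\in(5,\infty)$, or $n=4$ and $p\in(3,5)$. For a residual set of such $p$, the equation $\Delta u+u^p=0$ has a positive solution in a punctured ball of $\R^n$ with the following properties. The function $|x|^{2/(p-1)}u$ converges to a positive constant at a power rate, and the terms of its asymptotic expansion are unbounded in $L^2$ on every sphere about $0$.
\end{theorem}

The left endpoint of each interval is the Yamabe exponent, at which Theorem A holds.

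Our results have three limitations. The model in \eqref{eq-main} is independent of $t$, so the nonconstant periodic models of Theorem A are not included. Solutions converging at a logarithmic rate are not included either. Finally, Theorem \ref{thm-Simons} does not produce an actual minimal submanifold with a divergent expansion.

The proof of Theorem \ref{thm-sum} never estimates an individual divisor. We solve \eqref{eq-main} in complex sectors $|\Im t|<A\Re t$, where the linear estimate loses only a power of $A$. The exponential decay of $u$ pays for this loss once the vertex is moved by $K\ln A$. It follows that the expansion, viewed as a distribution in the variable $\mu$, has order $O(k)$ on $[0,2k]$. This is exactly the order that $\chi_k$ can absorb.

Several tools are borrowed. Continuation to such domains was used for ordinary differential equations by Ilyashenko \cite{I}, and by \'Ecalle \cite{E} to sum series with small divisors. The choice of function spaces follows Da Prato and Grisvard \cite{DG}. The $\chi_k$ are Ehrenpreis cutoffs \cite{Ho}. The use of Bernstein's inequality to prove generic divergence follows P\'erez-Marco \cite{PM}.

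Sections \ref{sec-lin} and \ref{sec-exp} contain the linear estimates and the asymptotic expansions. We continue solutions to complex $t$ in Section \ref{sec-hol}, and prove Theorems \ref{thm-sum} and \ref{thm-range} and Corollary \ref{cor-geom} in Section \ref{sec-conv}. Theorems \ref{thm-Simons} and \ref{thm-LE} are proved in Sections \ref{sec-Simons} and \ref{sec-LE}.

\section{Linear Equations}\label{sec-lin}

Fix $\sigma>\frac12\dim\Sigma+1$. Let $\Pi_0$ be the spectral projection of $L$ for $(-\infty,4)$, and $\Pi_i$ the one for $[4^i,4^{i+1})$, $i\ge1$. Let $E^\sigma$ be the space of complex sections with
\[
\|f\|_\sigma=\sup_{i\ge0}2^{i\sigma}\|\Pi_if\|_{L^2}<\infty.
\]
By real interpolation between $L^2$ and the domain of a high power of $L$, this is the Besov space $B^\sigma_{2,\infty}$. Hence $\nabla$ maps $E^{\sigma+1}$ to $E^\sigma$, pointwise products are bounded on $E^\sigma$, and $E^{\sigma+2}\subset C^3$; see \cite{RS}. Expanding $F$ in its Taylor series, we see that it is holomorphic near $0$ as a map into $E^\sigma$, with
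\begin{equation}\label{eq-F}
\|F(\cdot,s,z)\|_\sigma\le C(|s|+\|z\|_\sigma^2),\qquad
\|\partial_zF(\cdot,s,z)\|\le C(|s|+\|z\|_\sigma).
\end{equation}

For $A\ge1$, set $\Gamma_A=\{t:|\Im t|<A\Re t\}$, and set $\Gamma_0=(0,\infty)$. Functions on $\Gamma_A$ are taken holomorphic if $A\ge1$, and continuous in $L^2$ if $A=0$. Define
\[
[f]_w=\sup_{\Gamma_A}e^{w\Re t}\|f\|_\sigma,\qquad
|v|_w=\sup_{\Gamma_A}e^{w\Re t}\big(\|v\|_{\sigma+2}+\|v_t\|_{\sigma+1}+\|v_{tt}\|_\sigma\big).
\]

\begin{lemma}\label{lem-linear}
Let $w>0$ not be a root. The constants below are independent of $A$.
\begin{itemize}
\item[(i)] There is a right inverse $G_w$ of $\cL$ on $\Gamma_A$ with $|G_wf|_w\le C(1+A)^2[f]_w$. It commutes with restriction to $\Gamma_0$.
\item[(ii)] Suppose $\cL Y=0$ and $|Y|_w<\infty$ on $\Gamma_0$. Then $Y=\sum_{\rho>w}Y_\rho e^{-\rho t}$, where $\deg_tY_\rho\le1$. It extends to $\Gamma_A$ with its norm increased by a factor at most $C(1+A)$. If $w'>w$ is not a root, the part with $\rho>w'$ has finite norm $|\cdot|_{w'}$.
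\end{itemize}
\end{lemma}

\begin{proof}
On the eigenspace of an eigenvalue $\lambda$, we have $\cL=(\partial_t+\rho^+)(\partial_t+\rho^-)$, where $\rho^\pm=\pm\sqrt\lambda+O(1)$ are the two roots. Define a right inverse of $\partial_t+\rho$ by
\[
I_\rho f(t)=\int_0^te^{-\rho(t-s)}f(s)\,ds\quad\text{if }\Re\rho>w,
\]
along the segment, and by
\[
I_\rho f(t)=-\int_t^{t+\infty}e^{-\rho(t-s)}f(s)\,ds\quad\text{if }\Re\rho<w,
\]
along the horizontal ray. In the first case $\rho$ is real by (H2), so $|e^{-\rho(t-s)}|=e^{-\rho\Re(t-s)}$. Also $|ds|\le(1+A)\,d\Re s$. Thus $I_\rho$ has norm at most $(1+A)/|\Re\rho-w|$ for the weight $e^{w\Re t}$.

Put $G_w=I_{\rho^+}I_{\rho^-}$. For large $i$, the same computation bounds $I_{\rho^\pm}$ by $C(1+A)2^{-i}$ on functions with values in the range of $\Pi_i$. Only finitely many eigenvalues remain. This bounds $v=G_wf$ in $E^{\sigma+2}$. The identities $v_t=I_{\rho^-}f-\rho^+v$ and $v_{tt}=f+mv_t+Lv$ bound the derivatives, and (i) follows.

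For (ii), solve the equation in each eigenspace. For large $i$, we get $\Pi_iY(t)=e^{-\rho^+t}\Pi_iY(0)$, and the claims are clear. The remaining space has finite dimension. A double root $\rho>w$ contributes $|t|e^{-(\rho-w)\Re t}\le C(1+A)$.
\end{proof}

\section{Asymptotic Expansions}\label{sec-exp}

This section is standard; compare \cite{HLL,HHW}. Substituting \eqref{eq-formal} in \eqref{eq-main} gives
\begin{equation}\label{eq-rec}
(\mu^2+m\mu-L)P_\mu-(2\mu+m)\partial_tP_\mu+\partial_t^2P_\mu=R_\mu.
\end{equation}
By (H1), $R_\mu$ is a polynomial expression in the $P_\nu$ with $\nu\le\mu-\min\cI$ and their derivatives.

Equation \eqref{eq-rec} always has a solution polynomial in $t$. It is found by integration on $\ker(L-\mu^2-m\mu)$, and by a finite Neumann series on the orthogonal complement. It is unique unless $\mu$ is a root. If $\mu$ is a root of multiplicity $d\in\{1,2\}$, we let $X_\mu$ be the part of degree less than $d$ in $t$ of the projection of $P_\mu$ to this kernel. Then $X_\mu$ can be prescribed freely, and it determines $P_\mu$.

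In this way formal solutions correspond bijectively to free data. Each $P_\mu$ is a polynomial of degree at most $\mu/\min\cI$ in the $X_\rho$ with $\rho\le\mu$.

\begin{lemma}\label{lem-asymp}
For a decaying solution $u$, there is a unique formal solution \eqref{eq-formal} such that, for every $w\notin\cI$,
\begin{equation}\label{eq-asymp}
u-\sum_{\mu<w}P_\mu e^{-\mu t}=O(e^{-wt})
\end{equation}
as $t\to\infty$, together with all derivatives.
\end{lemma}

\begin{proof}
Take $\gamma_0<\min\cI$ for which $|u(t_1+\cdot)|_{\gamma_0}<\infty$, with $t_1$ large. Then \eqref{eq-asymp} holds for $w=\gamma_0$, in the norm $|\cdot|_w$.

Suppose it holds for $w$, with the sum denoted by $U$. Let $w'\in(w,w+\gamma_0)\setminus\cI$. By \eqref{eq-F} and Taylor's formula,
\[
F(Du)=F(DU)+O(e^{-w't})=\sum_{\mu<w'}R_\mu e^{-\mu t}+O(e^{-w't}).
\]
These $R_\mu$ involve only the known coefficients. Add to $U$ solutions of \eqref{eq-rec} for $w<\mu<w'$, and call the result $U'$. Then $f=\cL(u-U')$ satisfies $[f]_{w'}<\infty$. Lemma \ref{lem-linear}(ii) applies to $u-U'-G_{w'}f$. Absorbing its terms with $w<\rho<w'$ into $U'$ gives \eqref{eq-asymp} for $w'$.

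Asymptotic coefficients are unique. In particular, they do not depend on $\sigma$, which is arbitrarily large.
\end{proof}

\section{Holomorphic Extensions}\label{sec-hol}

In this section, $u$ is a decaying solution, and $\gamma$ and $K$ are given by \eqref{eq-constants}.

\begin{proposition}\label{prop-sector}
There is $T_0>0$ with the following property. For every $A\ge1$, put $T_A=T_0+K\ln A$. Then $u$ extends holomorphically to $T_A+\Gamma_A$, and $|u(T_A+\cdot)|_\gamma\le1$ on $\Gamma_A$.
\end{proposition}

\begin{proof}
Write $T=T_A$ and $u_T=u(T+\cdot)$. By Lemma \ref{lem-asymp}, $|u_T|_\gamma\le Ce^{-\gamma T}$ on $\Gamma_0$. The function
\[
Y=u_T-G_\gamma F(\theta,e^{-T-t},Du_T)
\]
satisfies $\cL Y=0$ and $|Y|_\gamma\le Ce^{-\gamma T}$ on $\Gamma_0$. By Lemma \ref{lem-linear}(ii), it extends to $\Gamma_A$ with $|Y|_\gamma\le CAe^{-\gamma T}$. Consider the map
\[
v\mapsto Y+G_\gamma F(\theta,e^{-T-t},Dv)
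\]
on the ball $|v|_\gamma\le\delta$ of functions on $\Gamma_A$, where $\delta=\epsilon A^{-2}$. By \eqref{eq-F} and Lemma \ref{lem-linear}(i), its Lipschitz constant is at most $CA^2(e^{-T}+\delta)$. Its value at $0$ has norm at most $CA^2e^{-\gamma T}$.

Since $e^{-\gamma T}=e^{-\gamma T_0}A^{-4}$, we can choose $\epsilon$ small and then $T_0$ large, independently of $A$, so that the map is a contraction of the ball. It is also a contraction of the corresponding ball on $\Gamma_0$, where $u_T$ is its fixed point. Hence the fixed point on $\Gamma_A$ extends $u_T$.
\end{proof}

The extensions agree on the overlaps of the sectors, which are convex. Set
\[
\Omega_{T,a}=\{t:\Re t>0,\ \Re t>T+a\ln|1+t|\}.
\]
Taking $A=1+|\Im t|$, we find that $u$ is bounded and holomorphic on $\Omega_{T,K}$ for large $T$.

\begin{lemma}\label{lem-PL}
Let $f$ be bounded and holomorphic on $\Omega_{T,a}$. If $f(t)=O(e^{-wt})$ on the real axis for every $w$, then $f(t)=0$ for large real $t$.
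\end{lemma}

\begin{proof}
For large $T'$, the map $\zeta\mapsto T'+\zeta+a\ln(1+\zeta)$ sends the closed right half-plane into $\Omega_{T,a}$. Let $g$ be the composition with $f$. The Phragm\'en--Lindel\"of theorem in each quadrant shows that $e^{w\zeta}g$ is bounded. It is therefore bounded by its supremum on the imaginary axis, which is at most $\sup|f|$. Letting $w\to\infty$ gives $g=0$.
\end{proof}

Now consider the Laplace transform
\[
\Phi(s)=\int_{T_0+1}^\infty e^{st}u(t)\,dt,\qquad\Re s<\gamma.
\]
By Lemma \ref{lem-asymp}, $\Phi$ extends meromorphically to $\mathbb C$, with values in $E^{\sigma+2}$ and poles in $\cI$. If $P_\mu=\sum_lp_{\mu l}t^l$, its principal part at $\mu$ is
\begin{equation}\label{eq-principal}
\sum_l\frac{l!\,p_{\mu l}}{(\mu-s)^{l+1}}.
\end{equation}
The next estimate is insensitive to the distances between the poles.

\begin{lemma}\label{lem-Laplace}
For $x\ge0$ and $0<|y|\le x+1$,
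\[
\|\Phi(x+iy)\|_{\sigma+2}\le\Big(\frac{C(x+1)}{|y|}\Big)^{Kx+1}.
\]
In particular, the pole at $\mu$ has order at most $K\mu+1$.
\end{lemma}

\begin{proof}
By symmetry, let $y>0$. Put $a=2(x+1)/y$, $A=2a$, and $T'=T_A+1$. Integrate $e^{st}u(t)$ from $T_0+1$ to $T'$ along the real axis, and then along the ray $T'+(1+ia)r$, $r\ge0$. This ray lies in $T_A+\Gamma_A$.

The integral is holomorphic in the half-plane $\Re s<a\Im s$. By Cauchy's theorem it equals $\Phi(s)$ when $\Re s<0<\Im s$, and hence in the whole half-plane. For $s=x+iy$, we have $|e^{st}|\le e^{xT'}$ on the segment and $|e^{st}|\le e^{xT'-r}$ on the ray. Therefore
\[
\|\Phi(x+iy)\|_{\sigma+2}\le CAe^{xT'}=Ce^{x(T_0+1)}A^{Kx+1}.\qedhere
\]
\end{proof}

\section{Convergence of the Tapered Sums}\label{sec-conv}

Write $B_k=S_{k+1}-S_k$.

\begin{proposition}\label{prop-block}
For the expansion of a decaying solution, there is a constant $C$ such that, for all $k\ge1$ and $\Re t\ge0$,
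\[
\|B_k(t)\|_{\sigma+2}\le\big(C(1+|\Im t|)^Me^{-\Re t}\big)^k.
\]
\end{proposition}

\begin{proof}
{\it Step 1. We extend the cutoffs.} The function $\chi_k$ is of class $C^{Mk+1}$. Each derivative can be put on one of the uniform densities, where it becomes a difference quotient with step $k/(Mk+2)$. Hence
\[
|\chi_k^{(j)}|\le(2M+4)^j\quad\text{for }j\le Mk+1.
\]
Set
\[
\widetilde\chi_k(x+iy)=\sum_{j=0}^{Mk}\chi_k^{(j)}(x)\frac{(iy)^j}{j!},
\qquad\text{so that}\qquad
\bar\partial\widetilde\chi_k=\chi_k^{(Mk+1)}(x)\frac{(iy)^{Mk}}{2(Mk)!}.
\]
The function $\psi=\widetilde\chi_{k+1}-\widetilde\chi_k$ vanishes unless $k\le x\le2k+2$. For $|y|\le k$, the inequality $N!\ge(N/e)^N$ gives
\begin{equation}\label{eq-psi}
|\psi|\le C^k,\qquad|\bar\partial\psi|\le C^k(|y|/k)^{Mk}.
\end{equation}
For $k\le x\le2k+2$, we have $Kx+1\le Mk$. So Lemma \ref{lem-Laplace} gives, for such $x$ and $0<|y|\le k$,
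\begin{equation}\label{eq-Phi}
\|\Phi(x+iy)\|_{\sigma+2}\le C^k(k/|y|)^{Mk}.
\end{equation}

{\it Step 2. We write $B_k$ as an integral.} Put $A=1+|\Im t|$ and
\[
Q=\{x+iy:k-\tfrac12\le x\le2k+3,\ |y|\le k/A\}.
\]
Let $\mu\in[k,2k+2]$ be a pole. Its order is at most $Mk$. Near $\mu$, the function $\widetilde\chi_k$ differs from the polynomial $\sum_{j\le Mk}\chi_k^{(j)}(\mu)(s-\mu)^j/j!$ by $O(|s-\mu|^{Mk+1})$. By \eqref{eq-principal}, the integral of $-\frac1{2\pi i}\widetilde\chi_k(s)\Phi(s)e^{-st}$ over a shrinking circle about $\mu$ tends to
\[
\sum_lp_{\mu l}(-\partial_\mu)^l\big(\chi_k(\mu)e^{-\mu t}\big)
=e^{-\mu t}\sum_j\frac{\chi_k^{(j)}(\mu)}{j!}(-\partial_t)^jP_\mu(t).
\]
This is the term of \eqref{eq-tapered} with exponent $\mu$. The same holds for $k+1$. Stokes' formula yields
\[
B_k(t)=-\frac1{2\pi i}\int_{\partial Q}\psi\,\Phi\,e^{-st}\,ds+\frac1\pi\iint_Q\bar\partial\psi\,\Phi\,e^{-st}\,dx\,dy.
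\]

{\it Step 3. We estimate the integrals.} On the support of $\psi$ in $Q$, we have $|e^{-st}|\le e^ke^{-k\Re t}$. The vertical sides of $Q$ contribute nothing. On the horizontal sides, $\|\psi\Phi\|_{\sigma+2}\le C^kA^{Mk}$ by \eqref{eq-psi} and \eqref{eq-Phi}. In the area integral, the powers of $|y|$ in \eqref{eq-psi} and \eqref{eq-Phi} cancel, so $\|\bar\partial\psi\,\Phi\|_{\sigma+2}\le C^k$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-sum} and \ref{thm-range}]
The necessity of \eqref{eq-root} follows from Proposition \ref{prop-block}.

Conversely, assume \eqref{eq-root}. All exponents in $B_k$ exceed $k$, so $e^{kt}(1+t)^{-Mk}B_k(t)$ is bounded for $\Re t\ge0$. The maximum principle and \eqref{eq-root} give
\[
\|B_k(t)\|_{C^3}\le\big(C|1+t|^Me^{-\Re t}\big)^k\quad\text{for }\Re t\ge0.
\]
Hence $v=S_1+\sum_kB_k$ converges and is holomorphic on $\Omega_{T,a}$ for large $a$ and $T$. By Cauchy's estimates, after enlarging $T$, we may assume that $Dv$ is as small as we like there. On the real axis,
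\[
v-S_k=O(t^{Mk}e^{-kt}),
\]
together with derivatives up to order three. So $v$ has the asymptotic expansion \eqref{eq-formal}.

For each $\theta$, the function $\cL v-F(\theta,e^{-t},Dv)$ is bounded and holomorphic on $\Omega_{T,a}$. Since \eqref{eq-formal} is a formal solution, this function is $O(e^{-wt})$ on the real axis for every $w$. It vanishes by Lemma \ref{lem-PL}. Thus $v$ is a decaying solution with free data $X$.

Let $u$ be any decaying solution with free data $X$. Then $u-v$ is bounded and holomorphic on some $\Omega_{T,a}$, and its expansion is zero. So $u=v$ by Lemma \ref{lem-PL}. This proves Theorem \ref{thm-range}.

Finally, $u-S_k=\sum_{j\ge k}B_j$ for large $t$. Theorem \ref{thm-sum} follows from Proposition \ref{prop-block} with $t$ real and $\sigma$ so large that $E^{\sigma+2}\subset C^\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-geom}]
For (i), let the cone have dimension $n$ and link $\Sigma$. In normal coordinates, write the submanifold as $r(\theta+u(t,\theta))$, where $u$ is a section of the normal bundle of $\Sigma$ in the unit sphere. After dilation by $1/r$, the ambient metric is analytic in $s=r$ and Euclidean at $s=0$.

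Project $r$ times the mean curvature vector to the normal space of the cone. The result is an analytic function of $(s,Du)$, and it vanishes exactly when the mean curvature does. Its linearization at $s=0$ is the Jacobi operator of the cone applied to $ru$, multiplied by $r$. This gives \eqref{eq-main} with
\[
m=n,\qquad L=\nabla^*\nabla-\mathcal S-(n-1),
\]
where $\mathcal S$ is the Simons operator of the link.

For (ii), take $t=\ln r$. We get the same $L$ with $m=-n$. All roots are real when $\nabla^*\nabla-\mathcal S\ge-(n-2)^2/4$, which is the stability of the cone.

For (iii), write the map as $\exp_\phi u$, where $\phi:\mathbb S^{n-1}\to N$ is the tangent map. Transport $r^2$ times the tension field to $\phi$ along geodesics. This gives \eqref{eq-main} with $m=n-2$ and $L$ the Jacobi operator of $\phi$.

For (iv), subtract the limit. This gives \eqref{eq-main} with $m=0$.
\end{proof}

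\section{Divergence on the Simons Cone}\label{sec-Simons}

Parametrize the link by $(\xi,\eta)/\sqrt2$ with $\xi,\eta\in\mathbb S^3$. A normal graph in $\R^{11}$ has the form
\[
r\Big(\frac{(1+v)\xi}{\sqrt2},\ \frac{(1-v)\eta}{\sqrt2},\ h,\ \varphi\Big),\qquad v,\varphi\in\R,\quad h\in\R^2.
\]
Here $m=7$. The operator $L$ is $-2\Delta_\xi-2\Delta_\eta-12$ on $v$, and $-2\Delta_\xi-2\Delta_\eta-6$ on $h$ and $\varphi$. Put $z=\xi_1+i\xi_2$ and $\zeta=\eta_1+i\eta_2$. On $e^{-\mu t}z^j\zeta^l$, the operator $\cL$ is multiplication by
\[
q(\mu,j,l)=\mu(\mu+7)-2j(j+2)-2l(l+2)+6
\]
for $h$ and $\varphi$, and by $q(\mu,j,l)+6$ for $v$. The construction rests on the resonance
\begin{equation}\label{eq-resonance}
q(8,7,0)=q(63,36,28)=0,\qquad q(71,43,28)+6=0,
\end{equation}
in which the third triple is the sum of the first two.

\begin{proof}[Proof of Theorem \ref{thm-Simons}]
{\it Step 1. We reduce to a coefficient bound.} For integers $C$ and compact intervals $I$ with rational endpoints, consider the closed subsets of $\mathcal J_\Lambda$ defined by one of the conditions
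\begin{align*}
&\|S_k(i\tau)\|_{L^2(\Sigma)}\le C^k\quad\text{for all }k\text{ and }|\tau|\le1,\\
&\|P_\mu\|_{L^2(I\times\Sigma)}\le C^\mu\quad\text{for all }\mu.
\end{align*}
By Theorem \ref{thm-range}, every $X$ for which either conclusion fails lies in one of these countably many sets. Suppose, for a contradiction, that one of them contains a ball.

A polynomial of degree $d$ bounded by $1$ on a real ball is bounded by $C^d$ at all points $X'+iX''$ with $\|X'\|,\|X''\|\le1$. This follows from Bernstein's inequality in one variable, applied first on real lines through the center of the ball and then to $s\mapsto X'+sX''$. Since $S_k$ and $P_\mu$ have degrees $O(k)$ and $O(\mu)$ in $X$, the assumed bound extends to the complex unit ball, with a larger $C$.

Let $A,B$ be large positive integers, to be chosen, and define $\rho$ by
\[
2\rho+7=\big(8(A^2+B^2)+9\big)^{1/2}.
\]
Then $q(\rho,A-1,B-1)=0$. Put
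\[
Z_1=e^{-8t}z^7,\qquad Z_2=e^{-63t}z^{36}\zeta^{28},\qquad Z_3=e^{-\rho t}z^{A-1}\zeta^{B-1}.
\]
We use the complex free data
\[
v=0,\qquad h=aZ_1(1,i)+bZ_2(1,-i),\qquad\varphi=cZ_3.
\]
The coefficient of a monomial in $a,b,c$ in the formal solution has a single exponent $\mu$. For $k\ge\mu$, it equals the coefficient of that monomial in $S_k$. In either case, Cauchy's estimate in $(a,b,c)$ bounds this coefficient by $C^\mu$, with $C$ independent of $A$ and $B$.

{\it Step 2. We describe the formal solution.} On $\mathbb S^3$, we have $\nabla z\cdot\nabla z=-z^2$ and $\nabla^2z=-z\,g_{\mathbb S^3}$, and likewise for $\zeta$. The equation consists of invariant contractions of covariant derivatives. So it preserves polynomials in $z$ and $\zeta$, and on them it involves only $\partial_t$, $z\partial_z$, and $\zeta\partial_\zeta$. It is also equivariant under rotations of $h$ and under $\varphi\mapsto-\varphi$. Hence, with $y=abZ_1Z_2$ and modulo $c^2$,
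\begin{align*}
v&=\sum_{j\ge1}v_j(t)y^j,\qquad\varphi=cZ_3\sum_{j\ge0}\varphi_j(t)y^j,\\
h&=aZ_1(1,i)\sum_{j\ge0}h_j^+(t)y^j+bZ_2(1,-i)\sum_{j\ge0}h_j^-(t)y^j,
\end{align*}
with $h_0^\pm=\varphi_0=1$. By the formula for $q$, the divisors of $v_j$, $h_j^+$, $h_j^-$, and $\varphi_j$ are
\[
-(j-1)(225j+12),\qquad j(145-225j),\qquad-j(169+225j),
\]
and
\begin{equation}\label{eq-qj}
q_j=j\big(71(2\rho+7)-172A-112B-225j\big).
\end{equation}
Our choice of $A,B$ will make $q_j\ne0$ for $j\ge1$. Then only $v_1$ is resonant.

To second order in $h$, the source in the equation for $v$ is the second fundamental form of the cone evaluated on $\nabla(rh)$. It is a nonzero multiple of
\[
\nabla_\xi h\cdot\nabla_\xi h-\nabla_\eta h\cdot\nabla_\eta h=-4\cdot7\cdot36\,y+\cdots.
\]
Therefore $v_1=d\,t$ with $d\neq0$. By induction, $v_j$, $h_j^\pm$, and $\varphi_j$ have degree at most $j$.

For a polynomial $P$, let $|P|$ be the sum of the absolute values of its coefficients. A bound on an interval controls $|P|$ up to a factor $C^{\deg P}$, and $\|z^j\zeta^l\|_{L^2}\ge C^{-j-l}$. So Step 1 gives
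\begin{equation}\label{eq-hyp}
|v_j|+|h_j^\pm|\le C^j,\qquad|\varphi_j|\le C^{\rho+j}\qquad(j\ge1).
\end{equation}

Coordinate functions on a minimal submanifold are harmonic. Thus $\Delta_g(r\varphi)=0$ to first order in $c$, where $g$ is the induced metric for $c=0$. We have
\[
r\Delta_g(r\varphi)=\cL\varphi+\sum_{i\ge1}y^i\cA_i\varphi.
\]
Here $\cA_i$ is a polynomial of degree two in $\partial_t$, $z\partial_z$, and $\zeta\partial_\zeta$. Its coefficients are polynomials $P(t)$ of degree at most $i$ with $|P|\le C^i$. Indeed, the coefficients of $\Delta_g$ are analytic in the derivatives of $v$ and the scalar products of derivatives of $h$. By \eqref{eq-hyp}, these quantities are small in the Banach algebra of series $\sum P_jy^j$ with norm $\sum|P_j|\delta^j$, if $\delta$ is small.

To first order in $v$, the principal part $2(1+v)^{-2}\Delta_\xi+2(1-v)^{-2}\Delta_\eta$ changes by $-4v(\Delta_\xi-\Delta_\eta)$, and there are no other changes of second order. The contribution of $h$ to $\cA_1$ is independent of $t$. So the coefficient of $t$ in $\cA_1$ is
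\begin{equation}\label{eq-A1}
4d\big((z\partial_z)^2-(\zeta\partial_\zeta)^2\big)+\text{terms of lower order}.
\end{equation}

{\it Step 3. We choose $A$ and $B$.} The function
\[
f(A,B)=71\big(8(A^2+B^2)\big)^{1/2}-172A-112B
\]
has the sign of $(A-B)(1343A-3473B)$ for $A,B>0$. The directions of integer vectors for which $8(A^2+B^2)$ is a square are dense, since we may take $(A,B)=(s+s',s-s')$ with $s^2+s'^2$ a square. Choose such a vector $(A_0,B_0)$, with $8(A_0^2+B_0^2)=N_0^2$ and $A_0/B_0$ slightly larger than $3473/1343$. Then
\[
\kappa=\frac{f(A_0,B_0)}{225N_0}
\]
is positive and can be made as small as we like.

Let $(A,B,N)$ be a large multiple of $225(A_0,B_0,N_0)$. Then $k=\kappa N$ is an integer, and \eqref{eq-qj} becomes
\begin{equation}\label{eq-qj2}
q_j=j\big(225(k-j)+\epsilon\big),\qquad0<\epsilon=71\big(\sqrt{N^2+9}-N\big)\le320/N.
\end{equation}
In particular, $225j(k-j)\le q_j\le57k^2$ for $1\le j\le k$, and $0<q_k\le C$. Below, $C$ and $c_0$ are positive constants independent of $\kappa$ and $N$. We fix $\kappa$ small and then let $N\to\infty$.

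Put $\mu_j=\rho+71j$. The recursion for $\varphi_j$ is
\begin{equation}\label{eq-chain}
\big(q_j-(2\mu_j+7)\partial_t+\partial_t^2\big)\varphi_j=G_j:=-\sum_{i=1}^j\cA_{ij}\varphi_{j-i}.
\end{equation}
The operator $\cA_{ij}$ is obtained from $\cA_i$ by replacing $\partial_t$, $z\partial_z$, and $\zeta\partial_\zeta$ by
\[
\partial_t-\mu_{j-i},\qquad A-1+43(j-i),\qquad B-1+28(j-i).
\]
Let $\alpha_{ij}$ be the coefficient of $t^i$ in the polynomial $\cA_{ij}1$. For $j\le k$, Step 2, \eqref{eq-A1}, and $A>2B$ give
\[
|\alpha_{ij}|\le C^iN^2,\qquad|\alpha_{1j}|\ge2c_0N^2.
\]

{\it Step 4. We estimate the leading coefficients.} Let $p_j$ and $g_j$ be the coefficients of $t^j$ in $\varphi_j$ and $G_j$. Then
\[
q_jp_j=g_j=-\sum_i\alpha_{ij}p_{j-i}.
\]
We claim that, for $1\le j\le k$,
\begin{equation}\label{eq-top}
|g_j|\ge c_0N^2|p_{j-1}|,\qquad|p_j|\ge\frac{c_0}{57\kappa^2}|p_{j-1}|.
\end{equation}
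If this holds for smaller indices, the terms with $i\ge2$ in $g_j$ sum to at most $C\kappa^2N^2|p_{j-1}|$. This gives the first inequality for small $\kappa$. The second then follows from $q_j\le57\kappa^2N^2$. In particular, $|g_k|\ge1$.

The numbers $\omega_{ij}=-\alpha_{ij}p_{j-i}/g_j$ therefore satisfy
\begin{equation}\label{eq-omega}
\sum_i\omega_{ij}=1,\qquad
|\omega_{ij}|\le\frac{C^iN^2|p_{j-i}|}{|g_j|}\le C(C\kappa^2)^{i-1}.
\end{equation}

{\it Step 5. We show that the leading coefficients dominate.} Put $R=N^{5/4}$. For a polynomial $\sum a_lt^{-l}$ in $1/t$, use the norm $\|\cdot\|=\sum|a_l|R^{-l}$. Let
\[
f_j=\frac{\varphi_j}{p_jt^j},\qquad F_j=\max_{i<j}\|f_i\|.
\]
Suppose a polynomial of degree at most $j$ is measured by the norm of its quotient by $t^j$. Then $\partial_t$ has norm at most $j/R$. Hence the terms of $\cA_{ij}$ other than $\alpha_{ij}t^i$ have norm at most $C^iN^2/R$. By \eqref{eq-omega},
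\begin{equation}\label{eq-G}
\frac{G_j}{g_jt^j}=\sum_i\omega_{ij}f_{j-i}+O(F_j/R)\qquad(j\le k).
\end{equation}
For $j<k$, the operator $q_j^{-1}\big((2\mu_j+7)\partial_t-\partial_t^2\big)$ has norm at most $C\epsilon_j$, where
\[
\epsilon_j=\frac{N}{R(k-j)}\ge\frac1R,\qquad\sum_{j<k}\epsilon_j\le CN^{-1/4}\ln N=o(1).
\]
Solving \eqref{eq-chain} by a Neumann series and using $\sum_i\omega_{ij}=1$, we obtain
\[
f_j-f_{j-1}=\sum_{i\ge2}\omega_{ij}(f_{j-i}-f_{j-1})+O(\epsilon_jF_j)\qquad(j<k).
\]
Let $\Theta=\sum_{j<k}\|f_j-f_{j-1}\|$, so that $F_j\le1+\Theta$. Summing over $j$ and using \eqref{eq-omega} gives
\[
\Theta\le C\kappa^2\Theta+o(1)(1+\Theta).
\]
Thus $\Theta=o(1)$. By \eqref{eq-G}, if $G_k=\sum_lG_{kl}t^l$, then
\begin{equation}\label{eq-Gk}
\sum_{l<k}|G_{kl}|R^{l-k}=o(|g_k|).
\end{equation}

{\it Step 6. The last divisor produces a factorial.} Factor the operator in \eqref{eq-chain} for $j=k$ as $(D_1-\partial_t)(D_2-\partial_t)$, with $D_1\le D_2$. Since $D_1D_2=q_k$ and $D_1+D_2=2\mu_k+7$, we have $0<D_1\le C/N$ and $D_2\le CN$. The polynomial $\psi=(D_2-\partial_t)\varphi_k$ solves $(D_1-\partial_t)\psi=G_k$. Hence
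\[
\psi(0)=\sum_{l\le k}l!\,G_{kl}\,D_1^{-l-1}.
\]
We have $l!/k!\le(e/k)^{k-l}$, and $eD_1/k\le1/R$ for large $N$. So \eqref{eq-Gk} gives
\[
|\psi(0)|\ge\tfrac12|g_k|\,k!\,D_1^{-k-1}\ge k!.
\]
On the other hand, \eqref{eq-hyp} gives $|\psi(0)|\le C^N=C^{k/\kappa}$. This is a contradiction for large $N$.
\end{proof}

\section{Divergence for the Lane--Emden Equation}\label{sec-LE}

Put $\beta=2/(p-1)$ and $m=n-2-2\beta$. The exponents in Theorem \ref{thm-LE} correspond to $m\in(0,1)$. With $b=\beta(\beta+m)$ and $u=b^{\beta/2}r^{-\beta}W$, the equation becomes
\begin{equation}\label{eq-LE}
W_{tt}-mW_t+\Delta_\theta W+b(W^p-W)=0.
\end{equation}
Thus $W-1$ satisfies \eqref{eq-main} with $L=-\Delta_\theta-(n-2+m)$, and $F$ depends only on $W-1$. Spherical harmonics of degree $j\ge1$ have exactly one positive root,
\[
\rho_j=-\frac m2+\frac12\big((m-2)^2+4(j-1)(j+n-1)\big)^{1/2},
\]
and constants have none. We have $\rho_1=1-m$, and $\rho_j=j+\beta+o(1)$ as $j\to\infty$, uniformly in $m$.

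As functions of $m$, the $\rho_j$ with $j\ge2$ have distinct branch points. So there is no identical linear relation among the $\rho_j$. Hence, outside a countable set of $m$, they are linearly independent over $\mathbb Q$. We call such $m$ {\it nonresonant}.

For nonresonant $m$, we index the expansion as in \cite{HHW}, writing it as
\[
\sum_\alpha P_\alpha(\theta)e^{-\langle\alpha,\rho\rangle t}
\]
over finitely supported multi-indices $\alpha$. Here $P_{e_j}=X_j$, and $P_\alpha=\mathcal P_\alpha(m;X)$ is a homogeneous polynomial of degree $|\alpha|$ in $X$ that is meromorphic in $m$.

\begin{lemma}\label{lem-pole}
Every interval of $(0,1)$ contains poles of $\mathcal P_\alpha$ with $\langle\alpha,\rho\rangle$ arbitrarily large.
\end{lemma}

\begin{proof}
Put $z=\theta_1+i\theta_2$ and $\omega=\theta_1+i\theta_3$. Take $X_1=az$, $X_J=c\,\omega^J$, and all other free data zero.

{\it Step 1. We treat $c=0$.} The formal solution is a series $W=1+y+\cdots$ in $y=ae^{-\rho_1t}z$. With $D=y\partial_y$, equation \eqref{eq-LE} reads
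\[
\alpha_1D^2W+\alpha_2DW=b(W^p-W),
\]
where $\alpha_1=1-\rho_1^2>0$, $\alpha_2=n-2-m\rho_1>0$, and $\alpha_1+\alpha_2=(p-1)b$. Write
\[
W^{p-1}=1+\sum_{j\ge1}V_jy^j,\qquad DW/W=\sum_{j\ge1}Q_jy^j.
\]
With sums over $0<i<j$, we have
\begin{align*}
bV_j&=(\alpha_1j+\alpha_2)Q_j+\alpha_1\sum Q_iQ_{j-i},\\
jV_j&=(p-1)\Big(Q_j+\sum Q_iV_{j-i}\Big).
\end{align*}
We claim that all $Q_j$ and $V_j$ are positive. We have $Q_1=1$ and $V_1=p-1$. Suppose the claim holds below $j\ge2$, so that $bV_i\ge(\alpha_1i+\alpha_2)Q_i$ for $i<j$. Eliminating $V_j$ and symmetrizing in $i$ and $j-i$, we get
\[
\Big(\alpha_1j+\alpha_2-\frac{\alpha_1+\alpha_2}j\Big)Q_j
\ge\Big((p-1)\Big(\frac{\alpha_1}2+\frac{\alpha_2}j\Big)-\alpha_1\Big)\sum Q_iQ_{j-i}.
\]
The right side is positive because $p>3$. This proves the claim.

{\it Step 2. We treat the terms linear in $c$.} They have the form $c\sum_ja^j\varphi_j(\theta)e^{-\mu_jt}$, with $\mu_j=\rho_J+j\rho_1$ and $\varphi_0=\omega^J$. They satisfy
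\begin{equation}\label{eq-LEchain}
(\mu_j^2+m\mu_j-L)\varphi_j=-bp\sum_{i=1}^jV_iz^i\varphi_{j-i}.
\end{equation}
The function $\varphi_j$ contains only the degrees $J+j-2l'$ with $0\le l'\le j$. In degree $J'=J+j-2l'$, the divisor is $(\mu_j-\rho_{J'})(\mu_j+\rho_{J'}+m)$. For fixed $j$ and $J\to\infty$,
\begin{equation}\label{eq-gap}
\mu_j-\rho_{J'}=2l'-jm+o(1).
\end{equation}

Choose a prime $k$ and an integer $l$ such that $m_*=2l/k$ lies in the interior of the given interval. Then $2l'-jm_*\ne0$ for all $l'$ and $0<j<k$. So there is a small closed interval $I$ centered at $m_*$ on which $\|\varphi_j\|\le C\|\omega^J\|/J$ for $0<j<k$ and large $J$. Norms here are in $L^2$.

Let $J'=J+k-2l$. As $J\to\infty$, the normalized density $|\omega|^{2J}$ concentrates on the circle $\omega=e^{is}$, where $z=\cos s$. Pair the right side of \eqref{eq-LEchain} for $j=k$ with $\omega^{J'}$, and divide by $\|\omega^J\|^2$. The result converges, uniformly on $I$, to
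\[
-\frac{bpV_k}{2\pi}\int_0^{2\pi}\cos^ks\;e^{-i(k-2l)s}\,ds=-bpV_k\,2^{-k}\binom kl\ne0.
\]
By \eqref{eq-gap}, the divisor in degree $J'$ changes sign on $I$ for large $J$. At its zero, $\varphi_k$ has a pole. Thus $\mathcal P_\alpha$ has a pole in $I$ for $\alpha=ke_1+e_J$, for every large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LE}]
{\it Step 1. We construct a family of solutions.} Let $I$ be a small open interval with closure in $(0,1)$. Let $\mathcal B$ be a small ball about $0$ in the space of functions in $H^{\sigma+2}(\mathbb S^{n-1})$ with mean zero. For $g=\sum_{j\ge1}g_j\in\mathcal B$, with $g_j$ of degree $j$, solve
\[
v=\sum_jg_je^{-\rho_jt}+G_wF(v)\quad\text{on }\Gamma_0
\]
by contraction, for a fixed small $w>0$. This gives a positive solution $W=1+v$ of \eqref{eq-LE}.

On $\Gamma_0$, the proof of Lemma \ref{lem-linear} uses only the real parts of the roots. So it applies to complex $m$ near $I$, with the $\Pi_i$ formed from $-\Delta_\theta$. Hence $v$ is holomorphic in $(m,g)$, and $v=\sum g_je^{-\rho_jt}+O(\|g\|^2)$.

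The coefficients $P_\alpha(m,g)$ of its expansion are holomorphic in $g$ and meromorphic in $m$, with poles only at resonant $m$. To see this near a given $m_0$, repeat the proof of Lemma \ref{lem-asymp} with parameters, using weights outside the set $\cI$ for $m_0$. At each step, write $F(v)$ as a Taylor polynomial in $v$ plus a remainder that is holomorphic in $(m,g)$ and has the required decay. Substitute the known part of the expansion only in the polynomial. Each step then consists of products, an application of $G_{w'}$, and finitely many divisions by divisors, none of which vanishes identically in $m$.

For nonresonant $m$, we have $X_j=g_j+O(\|g\|^2)$. So the Taylor term of degree $|\alpha|$ of $P_\alpha(m,g)$ at $g=0$ is $\mathcal P_\alpha(m;g)$.

{\it Step 2. We apply the Baire theorem.} For an integer $N$, let $O_N$ be the set of $(m,g)\in I\times\mathcal B$ for which some $P_\alpha$ is regular at $m$ and satisfies
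\[
\langle\alpha,\rho\rangle>N,\qquad\|P_\alpha(m,g)\|_{L^2}>N^{\langle\alpha,\rho\rangle}.
\]
This set is open. To see that it is dense, take $\alpha$ and a pole $m_0$ from Lemma \ref{lem-pole}, with $\langle\alpha,\rho\rangle>N$ at $m_0$. By Step 1, some Laurent coefficient of negative order of $P_\alpha(\cdot,g)$ at $m_0$ is a nonzero analytic function of $g$. It is therefore nonzero for a dense set of real $g\in\mathcal B$. For these $g$, we have $(m,g)\in O_N$ whenever $m\neq m_0$ is close enough to $m_0$. Since such poles $m_0$ are dense, so is $O_N$.

The set $\bigcap_NO_N$ is thus residual. By the Kuratowski--Ulam theorem, for a residual set of nonresonant $m\in I$, it contains $(m,g)$ for a residual set of $g$. For these solutions, the terms $P_\alpha e^{-\langle\alpha,\rho\rangle t}$ are unbounded in $L^2$ at every $t$. Covering $(0,1)$ by countably many intervals $I$ completes the proof.
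\end{proof}

\end{document}
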